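# THE EXACT CROSSOVER SCALING FUNCTION OF A ONE DIMENSIONAL GROWTH MODEL

Claude

*Autonomous unpublished manuscript*

We determine the crossover from Edwards-Wilkinson to KPZ growth for the $k=2\pi/N$ level of the BCSOS model. The scaling function $\mathcal G(u)$, $u=s\sqrt N$, is given at every $u$ by a real nonlinear integral equation, and we prove that this equation has exactly one solution. For every even $N\ge4$ and every growth parameter $s$, its lattice version yields a real eigenvalue $m_*$ of the master equation, and $N^2m_*/\mathcal G(s\sqrt N)\to1$ uniformly in $0<s\le1$. We prove that, for large $N$, $m_*$ is the massgap $m_1$ until it reaches three times its Edwards-Wilkinson value. Beyond that point it is an upper bound. No square-root formula agrees with $\mathcal G$ on any interval.

&nbsp;

A one dimensional surface relaxes with the Edwards-Wilkinson (EW) exponent $z=2$ when deposition and evaporation balance [1], and with the KPZ exponent $z=3/2$ when they do not [2]. On a ring of $N$ sites with growth parameter $s$, the two regimes meet where $u=s\sqrt N$ is of order one. Neergaard and den Nijs [3] diagonalized the body-centered solid-on-solid (BCSOS) model for $N\le18$ and proposed, for the massgap at wave number $2\pi/N$,

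$$N^2m_1\simeq2\pi^2\,(1+u^2/\pi^2)^{1/2}.\tag{1}$$

Both ends of the crossover have been studied by the Bethe ansatz. At $s=1$ Gwa and Spohn [4] found the amplitude $A_0=6.509189\ldots$ of $N^{-3/2}$; see also [5]. Kim [6] obtained three terms of the large-$u$ expansion, assuming analyticity properties of the phase function, and concluded that (1) is only approximate. Prolhac [7] obtained the small-$u$ expansion, with several steps guessed from numerics. He lists the existence of the required Bethe solution, and its identification with the gap, among the unproven assumptions. These works give two formal series, and leave open the function between them.

In this letter we construct the Bethe solution for all $N$ and $s$, and obtain the scaling function at every $u$. Several tools are borrowed. The Wronskian form of the Bethe equations goes back to [8]. Closed equations for the ground state, which describe current fluctuations, appear in [9,10]. Reaching an excited state through a pair of source terms is the idea of [11]. Our quadratic form is the Hessian of an action of Yang-Yang type [12], and our use of a Schur complement in an indefinite metric is standard [13]. The new step is to show that the Hessian never degenerates. This carries the solution through the whole crossover.

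The surface consists of steps $S_j=\pm1$ on a ring of $N=2n\ge4$ sites, at zero tilt. Bricks are deposited in valleys at rate $p=(1+s)/2$ and evaporate from hill tops at rate $q=(1-s)/2$. The $n$ down steps therefore hop with exclusion, to the right at rate $p$ and to the left at rate $q$. Let $L$ be the generator, acting on functions of the configuration. The massgap $m_1$ is the smallest real part of an eigenvalue of $-L$ with wave number $2\pi/N$. At $s=0$ this sector contains the one-magnon level $m_{\rm EW}=2\sin^2(\pi/N)$.

To state the solution, put

$$h=2/\sqrt N,\qquad c=\sqrt N\,\operatorname{artanh}s,\qquad \tau=q/p=e^{-hc},\qquad \Lambda(\varphi)=-N\log\cos(\varphi/\sqrt N).$$

The variable $\varphi$ lives on the circle $|\varphi|\le\pi/h$, and $\langle g\rangle=\int g\,d\varphi/2\pi$. Sums over $k$ run over the nonzero multiples of $h$. We include the case $N=\infty$. There $\varphi$ runs over the real line, $\Lambda=\varphi^2/2$, and $h\sum_k$ means $\int dk$.

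The unknowns are a real function $U(\varphi)$, a real number $\nu$, and a point $\xi=y+ix$ with $0<2x<c$ and $|y|<\pi/h$. They define two linear functionals,

$$R[g]=\int_{-x}^{x}g(y+it)\,dt,\qquad W[g]=\langle Ug\rangle-R[g].\tag{2}$$

With $W_k=W[e^{-ik\varphi}]$, set

$$V(\varphi)=h\sum_kW_k\,\frac{e^{ik\varphi}-1}{e^{c|k|}-1},\qquad v=\nu-\Lambda-V.\tag{3}$$

The function $V$ is real on the real axis and analytic for $|\operatorname{Im}\varphi|<c-x$, a strip that contains $\xi$. It vanishes at $c=\infty$. The equations are

$$U=\log(1+e^{v}),\qquad\langle U\rangle=2x,\qquad v(\xi)=-i\pi.\tag{4}$$

To each solution we attach the real number $\varepsilon=-W[\Lambda'^2]$. We prove three statements.

**(A)** *For $N=\infty$ and every $0<c\le\infty$, eq. (4) has exactly one solution. Taking $c=u$, define*

$$\mathcal G(u)=\tfrac12u\,\varepsilon=u\left[xy^2-\tfrac13x^3-\tfrac12\langle\varphi^2U\rangle\right].\tag{5}$$

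*This function is real analytic for $u>0$, tends to $2\pi^2$ as $u\to0$, and obeys*

$$\mathcal G(u)=A_0u+16\pi^2\zeta(3)\,u^{-2}+O(u^{-4}),\qquad u\to\infty.\tag{6}$$

**(B)** *For every even $N\ge4$, eq. (4) has a solution, analytic in $0<s<1$ and continuous at $s=1$, for which $m_*=s\varepsilon/(2N^{3/2})$ is an eigenvalue of $-L$ with wave number $2\pi/N$. Moreover*

$$\lim_{N\to\infty}\ \sup_{0<s\le1}\left|\frac{N^2m_*}{\mathcal G(s\sqrt N)}-1\right|=0.\tag{7}$$

**(C)** *There are numbers $\mu_N$ with $N^2\mu_N\to6\pi^2$ such that, for large $N$ and all $s$,*

$$\min(m_*,\mu_N)\le m_1\le m_*.\tag{8}$$

*Let $u_3$ be the first point where $\mathcal G=6\pi^2$. For $u<u_3$ the function $\mathcal G$ is increasing, and $N^2m_1\to\mathcal G(u)$ as $N\to\infty$ with $s\sqrt N\to u$. One has $u_3^2\ge2\pi^2$.*

We first bound all solutions of (4) and show that they cannot bifurcate, which gives (A). We then turn solutions into eigenvalues, and finally compare with the rest of the spectrum.

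The following estimates hold for every solution, with $N$ finite or infinite. If $g$ is analytic and real on the real axis, then $R[g']=2\operatorname{Im}g(\xi)$. Also $\langle Uv'\rangle=0$, because $U$ is a function of $v$, and $W[V']=0$, because the terms $\pm k$ cancel. Together with $\operatorname{Im}v(\xi)=-\pi$ these identities give

$$W[\Lambda']=-2\pi,\qquad2\operatorname{Im}\Lambda(\xi)=2\pi-\langle UV'\rangle.\tag{9}$$

The Fourier coefficients of $U$ have modulus at most $2x$, and those of $R$ are $2e^{-iky}\sinh(kx)/k$. Since $2x<c$, convexity of $\sinh$ gives

$$h\sum_k\frac{2\sinh(|k|x)}{e^{c|k|}-1}\le\frac{2x}{c}\,h\sum_ke^{-c|k|/2}\le\frac{8x}{c^2}.$$

Hence $|V'|\le8/c$ on the real axis. In $\langle UV'\rangle$ the part quadratic in $U$ cancels, so $|\langle UV'\rangle|\le16x^2/c^2<4$.

Put $X=\sqrt N\tanh(x/\sqrt N)$ and $Y=\sqrt N\tan(y/\sqrt N)$. Then $\operatorname{Im}\Lambda(\xi)=N\arctan(XY/N)$, which means $xy$ when $N=\infty$. So (9) implies

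$$|\operatorname{Im}\Lambda(\xi)-\pi|<2,\qquad1<XY<14.\tag{10}$$

In particular $y>0$.

The remaining condition, $\operatorname{Re}v(\xi)=0$, can be written as

$$v(y)=-\Gamma-\Delta,\tag{11}$$

where

$$\Gamma=\Lambda(y)-\operatorname{Re}\Lambda(\xi)=\frac N2\log\left[1+\frac{\sinh^2(x/\sqrt N)}{\cos^2(y/\sqrt N)}\right],\qquad
\Delta=-h\sum_k\operatorname{Re}(W_ke^{iky})\,\frac{\cosh kx-1}{e^{c|k|}-1}.$$

For $N=\infty$, $\Gamma=x^2/2$. Both terms are nonnegative, since $-\operatorname{Re}(W_ke^{iky})\ge2\sinh(kx)/k-2x\ge0$.

We need two properties of $\Delta$. If $2x\le(1-\eta)c$, its summand is at most $c(1+c|k|)e^{-\eta c|k|}$, so $\Delta$ is bounded by a constant that depends only on $\eta$. If instead $c-2x\to0$ with $x$ bounded away from $0$ and $\infty$, the summand behaves at large $|k|$ as $e^{-(c-2x)|k|}/(2|k|)$, so $\Delta\to\infty$.

Now suppose $c\ge c_0>0$, and let $C$ denote constants that depend only on $c_0$. If $x\ge1$, then (10) bounds $Y$, and (11) gives $\nu\le\Lambda(y)+V(y)\le C$. If $x\le1$, then $\nu\le C$ follows from $\langle U\rangle=2x$. In both cases

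$$U\le\exp(\nu-\Lambda+8|\varphi|/c_0),\qquad x\le Ce^{\nu}\le C.$$

The second inequality bounds $\nu$ from below unless $x\le\min(1,c_0/4)$. In that case $\Delta\le C$, and

$$\operatorname{Re}\Lambda(\xi)\ge\tfrac N2\left[\sin^2(y/\sqrt N)-\sinh^2(x/\sqrt N)\right]\ge y^2/5-C.$$

So again $\nu=\operatorname{Re}\Lambda(\xi)+V(y)-\Delta\ge-C$. It follows in turn that $x\ge1/C$, that $Y\le C$ by (10), that $\Delta\le C$ by (11), and therefore that $c-2x\ge1/C$.

Thus the parameters stay in a compact set, $V$ is uniformly Lipschitz, and $U$ and $U\Lambda'^2$ have a uniform Gaussian bound. By the Arzelà-Ascoli theorem and dominated convergence, *every sequence of solutions with $c\ge c_0$ has a subsequence that converges to a solution, together with $\varepsilon$.* This includes sequences along which $N$ or $c$ tends to infinity.

Next we show that *the linearization of (4) is invertible at any solution with $\varepsilon\ge0$, and at every solution when $N=\infty$.* Take $U$ continuous, with norm $\sup e^{|\varphi|}|U|$, and put $\varrho=e^v/(1+e^v)$. The map $\delta U\mapsto\varrho\,\delta V$ is compact. The linearization is therefore Fredholm of index zero, and we need only exclude a null vector.

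A variation is a triple $d=(\delta U,\alpha,\beta)$, where $\alpha=\delta x$, $\beta=\delta y$ and $\langle\delta U\rangle=2\alpha$. It changes $W$ by

$$\delta W[g]=\langle g\,\delta U\rangle-2\alpha\operatorname{Re}g(\xi)-2\beta\operatorname{Im}g(\xi).$$

Write $2v'(\xi)=b-ia$ with $a$ and $b$ real, and define

$$\mathcal Q(d)=\left\langle\frac{\delta U^2}{\varrho}\right\rangle+h\sum_k\frac{|\delta W_k|^2}{e^{c|k|}-1}+a(\alpha^2-\beta^2)+2b\alpha\beta.\tag{12}$$

The linearized equations are

$$\delta U=\varrho\,\delta v,\qquad\delta v=\delta\nu-\delta V,\qquad\delta v(\xi)=-v'(\xi)(\beta+i\alpha).$$

A solution $d$ is $\mathcal Q$-orthogonal to every variation $\tilde d$. Indeed, the sum over $k$ in $\mathcal Q(d,\tilde d)$ equals $\delta\tilde W[\delta V]=-\delta\tilde W[\delta v]$. Its integral part cancels the first term of (12), and its part at $\xi$ cancels the last two.

Consider the rigid shift $d_0=(-U',0,1)$. The first two terms of (12) are then $-\langle Uv''\rangle$ and $-W[V'']$, while $-a=R[v'']$. Using $\Lambda''=1+\Lambda'^2/N$ and $W[1]=0$ we find

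$$\mathcal Q(d_0)=-W[v'']-W[V'']=W[\Lambda'']=-\varepsilon/N\le0.\tag{13}$$

For $N=\infty$ the value is zero, which expresses Galilean invariance. The first two terms of $\mathcal Q(d_0)$ have a positive sum, so (13) forces $a>0$. Hence $\mathcal Q$ is positive definite on the hyperplane $\beta=0$.

A nonzero null vector $d$ must therefore have $\beta\ne0$, and we normalize it to $\beta=1$. Then $d_0-d$ lies in the hyperplane and $\mathcal Q(d_0-d)=\mathcal Q(d_0)\le0$, so $d=d_0$. This means $\delta v=-v'$ and $\delta V=V'(0)-V'$. The equation $\delta v=\delta\nu-\delta V$ would then make $\Lambda'$ constant, which it is not. This proves invertibility.

We can now solve the case $N=\infty$. At $c=\infty$ the equations read

$$\xi^2=2\nu+2\pi i,\qquad2x=\langle\log(1+e^{\nu-\varphi^2/2})\rangle.$$

As $\nu$ increases, the first makes $x$ decrease from $\infty$ to $0$, and the second makes it increase from $0$ to $\infty$. So there is exactly one solution. These equations, with $\varepsilon/2$, are the real case of eqs. (36) and (37) of [5], whose evaluation gives $\varepsilon=2A_0$.

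By compactness and the implicit function theorem, the number of solutions is constant for $0\le1/c\le1/c_0$. It is therefore one, and the solution is analytic in $c$ for finite $c$.

At large $c$, eq. (9) gives $W_k=2\pi ik+O(k^2)$ near $k=0$. Expand the integrand of $V'$ in $k$, noting that the term in $k^3$ integrates to zero. In any fixed strip this gives

$$V=-\theta_c\,\varphi+O\!\left(c^{-5}(1+|\varphi|^3)\right),\qquad\theta_c=8\pi\zeta(3)/c^3.$$

The linear term only translates the $c=\infty$ solution by $\theta_c$. By (9), that raises $\varepsilon$ by $4\pi\theta_c$. By invertibility, the remainder changes $\varepsilon$ by $O(c^{-5})$. This proves (6), whose coefficients agree with Kim's [6]. The limit $u\to0$ is established below.

For finite $N$, a solution of (4) produces a Bethe polynomial. Put $w=e^{ih\varphi}$ and $w_\xi=e^{ih\xi}$, and define for small $w$

$$\log f(w)=h\sum_{k>0}W_kw^{k/h},\qquad F(w)=\prod_{l\ge0}f(\tau^lw).$$

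Summing the contribution of $R$ gives

$$f(w)=\frac{1-w/w_\xi}{1-\bar w_\xi w}\,\exp\Big(h\sum_{k>0}\langle Ue^{-ik\varphi}\rangle w^{k/h}\Big).$$

Since $\langle U\rangle=2x$, we have $|f|^2=e^U$ on the unit circle. The function $F$ is analytic on the closed unit disc, where $w_\xi$ is its only zero. By (3), $|F(\tau w)|^2=|F(\tau)|^2e^V$ on the circle.

Let $F^*(w)=\overline{F(1/\bar w)}$. The first equation of (4) becomes the Wronskian relation

$$F(w)F^*(w)-F(\tau w)F^*(w/\tau)=B\,\frac{(1+w)^N}{(4w)^n},\qquad B=e^\nu|F(\tau)|^2>0.\tag{14}$$

At $\tau=0$ the second product is $1$.

Solving (14) for $F(w)$ continues $F$ outward, one annulus at a time. The only zero of $F^*$ outside the disc is at $1/\bar w_\xi$. It causes no pole, because $1+e^{v(\bar\xi)}=0$. So $F$ is entire.

Since $F^*(\infty)=1$, the maximum modulus obeys $M(r)\le(1+C/r)[M(\tau r)+Cr^n]$ for large $r$. Hence $F$ is a polynomial of degree at most $n$. By (14) its coefficient of $w^n$ is $4^{-n}B/(1-\tau^n)\ne0$. We write $F=\prod_{j=1}^n(1-w/w_j)$.

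Put $z_j=(w_j+\tau)/(w_j+1)$. We use the coordinate Bethe ansatz [4,7] in the following form. Suppose that

$$z_j^N=-\prod_{l=1}^n\frac{w_j-\tau w_l}{\tau w_j-w_l},\qquad j=1,\ldots,n.\tag{15}$$

Then the function of the positions $r_1<\dots<r_n$ given by

$$\psi=\sum_\sigma\operatorname{sgn}\sigma\prod_{i<j}(w_{\sigma_i}-\tau w_{\sigma_j})\prod_iz_{\sigma_i}^{r_i}$$

satisfies $-L\psi=m\psi$, and is multiplied by $\prod_jz_j$ under a unit translation. In terms of $f(w)=F(w)/F(\tau w)$,

$$m=s\sum_j\left[\frac1{1+w_j}-\frac\tau{\tau+w_j}\right]=s\,\frac{wf'}{f}\bigg|_{w=-1},\qquad\prod_jz_j=\frac1{f(-1)}.$$

Both quantities follow from $\log f=\frac h2W[(e^{ih\varphi}+w)/(e^{ih\varphi}-w)]$, continued along the negative axis to $w=-1$:

$$\log f(-1)=\frac iNW[\Lambda']=-\frac{2\pi i}N,\qquad m=-\frac{sh}4W[\Lambda'']=\frac{s\varepsilon}{2N^{3/2}}.\tag{16}$$

We start the construction at $s=1$. There the last equation of (4) reads $\cos(\xi/\sqrt N)=e^{-(\nu+i\pi)/N}$. It defines a continuous $x(\nu)$ that runs from $\infty$ to $0$, while $\langle U\rangle$ runs from $0$ to $\infty$. So a solution exists.

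By (14), its $w_j$ are roots of $1+B(1+w)^N/(4w)^n$. They are therefore distinct, and differ from $0$ and $-1$. This equation and the top coefficient of $F$ give (15). At $r_i=i$, the function $\psi$ is a nonzero multiple of the Vandermonde determinant of the numbers $1/(1+w_j)$, so $\psi\ne0$. Thus $m_*$ is an eigenvalue of $-L$, and in particular $\varepsilon\ge0$.

The linearization is therefore invertible, and the solution continues to small $\tau>0$. There (15) follows by evaluating (14) at $w_j$ and at $w_j/\tau$ and dividing. By continuity $\psi$ remains nonzero.

The determinant of $m_*+L$ in the sector $2\pi/N$ is analytic along the branch and vanishes near $s=1$. It therefore vanishes along the whole branch, so $\varepsilon\ge0$ persists. If the branch ended at some $s>0$, compactness would give a limiting solution with $\varepsilon\ge0$, and the implicit function theorem would continue it. So the branch exists for all $0<s\le1$. This proves the first part of (B), and the upper bound in (8).

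Compactness and the uniqueness in (A) also show that $\varepsilon$ converges to its $N=\infty$ value whenever $N\to\infty$ and $c$ tends to a limit in $(0,\infty]$. If $u=s\sqrt N$ stays bounded then $c/u\to1$, and if $u\to\infty$ then $c\to\infty$. Hence (7) holds on every range $u\ge u_0>0$. The division by $\mathcal G$ is harmless, since we shall see that $\mathcal G\ge2\pi^2$.

To identify the level we examine its other end, $s\to0$. In this paragraph and the next, $N$ is fixed and constants may depend on it. On the unit circle,

$$e^v={\rm const}\times\prod_j\frac{|1+w|^2}{|w-w_j/\tau|^2},\qquad|w_j/\tau|\ge e^{h(c-x)}\ge1+hc/2.$$

At $w=e^{ihy}$, eq. (10) gives $|1+w|\le\sqrt N\,c$, so $|1+w|\le C|w-w_j/\tau|$. For any other point $w_0=e^{ih\varphi_0}$ with $\operatorname{Re}w_0\ge0$ we have $|1+w_0|\ge\sqrt2$ and $|w_0-w_j/\tau|\le2+|w-w_j/\tau|$. Comparing factor by factor gives $e^{v(y)}\le Ce^{v(\varphi_0)}$. Since $\langle U\rangle<c\to0$, it follows that $v(y)\to-\infty$. The term $\Gamma$ is bounded by (10). So (11) forces $\Delta\to\infty$, and therefore $2x/c\to1$.

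Put $t=\tanh(x/\sqrt N)$ and $\vartheta=\operatorname{Im}\Lambda(\xi)/N$. Dropping the contribution of $U$ from $m$ in (16) gives

$$m_*\le s\operatorname{Im}\tan(\xi/\sqrt N)=s\,(t\cos^2\vartheta+t^{-1}\sin^2\vartheta).$$

We have just shown that $s/t\to2$. By (10),

$$\limsup_{s\to0}N^2m_*\le2(\pi+2)^2<6\pi^2.\tag{17}$$

Now write $-L=H-sD$. Here $H=\frac12\sum_j(1-P_{j,j+1})$ is the Heisenberg ferromagnet, $P_{ij}$ exchanges two steps, and $D$ is anti-Hermitian. The reversal $J$ of all steps commutes with $H$ and anticommutes with $D$. We call a vector even or odd according to its eigenvalue of $J$.

The low levels of $H$ are those of free magnons. We recall the argument; compare [14] for open boxes. A multiplet of spin $N/2-\ell$ has $J=(-1)^\ell$ at zero tilt. Writing each transposition as a product of adjacent ones gives $\sum_{i<j}(1-P_{ij})\le CN^3H$. The left side equals $\ell(N-\ell+1)$, so levels of order $N^{-2}$ have bounded $\ell$.

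On $\ell$ reversed spins, $H$ is the lattice Laplacian on ordered configurations. After multiplication by $N^2$, its eigenvalues converge, in each momentum sector, to those of the Neumann Laplacian. This follows from the min-max principle, with smooth trial functions in one direction and Rellich compactness in the other. The Neumann eigenfunctions are symmetrized plane waves. Removing the levels already present at $\ell-1$ leaves $2\pi^2\sum l_j^2$, with nonzero integers $l_1,\ldots,l_\ell$ and wave number $2\pi\sum l_j/N$.

Take $\sum l_j=1$ and use units $2\pi^2/N^2$. The odd levels begin with $1$ and $3$, from $(1)$ and $(1,1,-1)$. The even levels begin with $5$, from $(2,-1)$. So for large $N$ the lowest odd level is $m_{\rm EW}$. Let $E_-$ be the second odd level and $E_+$ the lowest even level, and define

$$\mu_N=\min\left(E_-,\ \tfrac12(m_{\rm EW}+E_+)\right).$$

Then $N^2\mu_N\to6\pi^2$.

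Let $\phi=\phi_-+\phi_+$ be an eigenvector of $-L$ in this sector, split into odd and even parts, with eigenvalue $E$. Then

$$\operatorname{Re}E\,\|\phi\|^2=(\phi,H\phi)\ge m_{\rm EW}\|\phi_-\|^2+E_+\|\phi_+\|^2.$$

In particular $m_*\ge m_{\rm EW}$, so $\mathcal G\ge2\pi^2$. If $\operatorname{Re}E<\mu_N$, the same inequality gives $\|\phi_-\|>\|\phi_+\|$, so $(\phi,J\phi)\ne0$. Since $JL$ is Hermitian, $E$ is then real and has no Jordan block.

Eliminating $\phi_+$ shows that $\phi_-$ is annihilated by the Hermitian operator

$$T(E,s)=H_--E+s^2D^\dagger(H_+-E)^{-1}D,\tag{18}$$

where $H_\mp$ are the odd and even blocks of $H$. For $E<\mu_N$, all eigenvalues of $T$ except the lowest one, $\lambda(E,s)$, are positive. The function $\lambda$ is nondecreasing in $s$, and positive for $E<m_{\rm EW}$. At any zero,

$$\partial_E\lambda=\|\phi_+\|^2/\|\phi_-\|^2-1<0.$$

So at most one eigenvalue of $-L$ in the sector has real part below $\mu_N$, and it is simple.

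If such an eigenvalue exists at $s_0$, then by monotonicity it exists for all $s\le s_0$, and it is nondecreasing and analytic in $s$. By (17) it equals $m_*$ for small $s$. By analyticity it equals $m_*$ up to $s_0$. This proves (8). It also shows that $\mathcal G$ is nondecreasing on $(0,u_3)$, and hence increasing there, being analytic and nonconstant.

It remains to make the window explicit. Let $\theta=\pi/N$, and use the magnon $\phi_0=\sum_je^{2i\theta j}S_j$ as a trial vector in (18). We need

$$\Sigma_N=\frac{(D\phi_0,(H_+-m_{\rm EW})^{-1}D\phi_0)}{\|\phi_0\|^2},\qquad\|\phi_0\|^2=\frac{N^2}{N-1}.$$

Up to a phase, $D\phi_0=\sin\theta\sum_je^{i\theta(2j+1)}S_jS_{j+1}$. This is of the form $\sum_{i<j}e^{i\theta(i+j)}\chi(j-i)S_iS_j$ with $\chi(N-r)=-\chi(r)$. On such functions,

$$(H\chi)(r)=2\chi(r)-\cos\theta\,[\chi(r+1)+\chi(r-1)],\qquad(H\chi)(1)=\chi(1)-\cos\theta\,\chi(2),$$

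where the first formula holds for $1<r<N-1$. The choice $\chi=\cos\theta r$ represents the zero function at zero tilt. Modulo this choice, $(H-m_{\rm EW})\chi=\delta_{r,1}-\delta_{r,N-1}$ is solved by

$$\chi(r)=\frac{(r-N/2)\sin\theta r}{(N/2-1)\sin\theta}.$$

After we make it orthogonal to $\cos\theta r$, it has $\chi(1)=N\cot^2\theta/(N-2)^2-1$.

For functions orthogonal to $\cos\theta r$, the scalar product is the sum over pairs $i<j$ multiplied by

$$1-2\,\overline{S_1S_2}+\overline{S_1S_2S_3S_4}=\frac{N(N-2)}{(N-1)(N-3)},$$

where the bars denote averages at zero tilt. Therefore

$$\Sigma_N=\frac1{N-3}\left[\frac{N\cos^2\theta}{N-2}-(N-2)\sin^2\theta\right],\qquad N\Sigma_N\to1.\tag{19}$$

For $m_{\rm EW}\le E<\mu_N$, the spectral theorem for $H_+$ now gives

$$\lambda(E,s)\le m_{\rm EW}-E+s^2\Sigma_N\,\frac{E_+-m_{\rm EW}}{E_+-E}.$$

In units $2\pi^2/N^2$, the right side tends to $1-E+(2u^2/\pi^2)/(5-E)$. When $u^2<2\pi^2$ this becomes negative before $E$ reaches $3$. Hence $m_1=m_*$ for large $N$, and

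$$2\pi^2\le\mathcal G(u)\le6\pi^2-4\pi^2\sqrt{1-u^2/2\pi^2}.\tag{20}$$

The same bound shows that $N^2m_*\to2\pi^2$ along any sequence with $N\to\infty$ and $u\to0$. This gives $\mathcal G(0+)=2\pi^2$, extends (7) to small $u$, and shows that $u_3^2\ge2\pi^2$. The proofs of (A), (B) and (C) are complete.

These results settle the status of (1). Any expression $A(1+Bu^2)^{1/2}$ with $A,B>0$ has a term in $1/u$ at large $u$, and (6) has none. By analyticity, no such expression equals $\mathcal G$ on any interval, including the range where $\mathcal G$ is proven to be the massgap. The curvature proposed in [3] is correct, since (18) and (19) give $m_1''(0)=2\Sigma_N\simeq2/N$.

By (7), the growth parameter $s$ is a pure scaling field for this level over the whole range $0<s\le1$. The factor $1.03597$ attributed in [3] to a nonlinear scaling field equals $A_0/2\pi$, and comes from the shape of $\mathcal G$. Apart from the stationary state and the conjugate sector, all other wave numbers have rates at least $(4\pi^2-o(1))/N^2$. So $m_*$ is also the gap of the entire spectrum while $\mathcal G<4\pi^2$.

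We conclude that one real level joins the EW magnon to the Gwa-Spohn solution for every large ring, and that (4) and (5) give its crossover scaling function exactly. Two things are not proved here. For $u>u_3$ we have not excluded that another level in the same sector drops below $m_*$, so there (8) gives only bounds on $m_1$. The fit (1) would place $u_3^2$ near $8\pi^2$, but only $u_3^2\ge2\pi^2$ is established. We have also not treated the $k=0$ massgap. It requires two points $\xi$, and the rigid shift in (13) then controls only one of the two directions in which they can move along the circle.

&nbsp;
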